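\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Explore}{\textnormal{\textsc{Explore}}}
\newcommand{\Cover}{\textnormal{\textsc{Cover}}}
\newcommand{\Yes}{\mathsf{Yes}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\Decoy}{\mathsf{Decoy}}

\title{Optimal Testers for Forests, Outerplanarity, and Bounded Treewidth:\\ A Tight Query-Complexity Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

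\begin{document}
\maketitle

\begin{abstract}
A property tester decides whether a large graph has a property, or is $\epsilon$-far from having it, after inspecting a few vertices. In bounded-degree graphs, every minor-closed property can be tested with a number of queries polynomial in $1/\epsilon$. However, the right dependence on $\epsilon$ has remained unknown even for cycle-freeness. How many queries are really needed? We answer this question for every minor-closed class that contains all forests and excludes some planar graph: the query complexity is $\Theta(\epsilon^{-1}\log(1/\epsilon))$. This covers forests, cacti, outerplanar graphs, series-parallel graphs, and graphs of treewidth at most $k$. The input is an arbitrary graph of bounded degree, with no structural promise. Our tester inserts the vertices in a fixed order and looks for local proofs that an insertion is harmless. It is tolerant, and it extends to many hereditary classes. Our lower bound shows that the logarithm is the price of not knowing the size of the obstructions. We also obtain constant-factor estimates of vertex-deletion numbers, and an elementary tester for cycle-freeness whose constants do not depend on the degree bound.
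\end{abstract}

\section{Introduction}
\label{sec:intro}

Imagine a graph that is too large to read, in which we can only ask for the neighbors of a vertex. We would like to know whether it is a forest, or whether it has some other simple structure. An exact answer is out of reach. So, we only ask to distinguish the graphs that have the property from those in which an $\epsilon$ fraction of the adjacency lists must be changed to obtain it. This is the bounded-degree model of property testing~\citep{GoldreichR02}.

Minor-closed properties are a central example in this model. A graph can be far from being a forest and still look like a tree around every vertex, so a tester cannot expect to find a forbidden minor. Nevertheless, \citet{GoldreichR02} tested cycle-freeness with $O(\epsilon^{-3})$ queries, and \citet{BenjaminiSS10} proved that every minor-closed property is testable with a number of queries independent of the size of the graph. Polynomial bounds followed for outerplanarity~\citep{YoshidaI15}, for classes of bounded treewidth~\citep{EdelmanHNO11}, and finally for all minor-closed classes~\citep{KumarSS19}.

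These results leave the degree of the polynomial open. The exponents in the general bounds are large, and \citet{KumarSS19} ask for better ones. In the other direction, the only lower bound that we know of is the trivial $\Omega(1/\epsilon)$. Moreover, the two standard approaches both stop at $\epsilon^{-2}$. Counting edges to accuracy $\epsilon$ takes that many samples, and so does reading $1/\epsilon$ pieces of size $1/\epsilon$ in a partition of the graph. Hence, we ask \emph{what the optimal dependence on $\epsilon$ is for forests and for the tree-like classes that generalize them}.

We show that, for every fixed degree bound $d\geq3$ and every minor-closed class that contains all forests and excludes a planar graph, the answer is
\begin{equation}
\label{eq:rate}
\Theta\!\left(\frac{1}{\epsilon}\ln\frac1\epsilon\right)
\end{equation}
(Corollary~\ref{cor:main}). The first factor in \eqref{eq:rate} pays for sampling a location where the property fails. The second pays for not knowing how far to explore from that location. Excluding a planar graph is the same as having bounded treewidth, and the exponent of $1/\epsilon$ is one whatever the treewidth is.

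The upper bound is Theorem~\ref{thm:upper}. We insert the vertices one at a time and call a vertex critical if it increases the number of deletions needed to reach the class. A far graph has many critical vertices. In a graph of the class, all but an $O(1/u)$ fraction of the vertices have a proof of size $u$ that they are not critical, and such a proof can be found with $O(u)$ queries. Thus, each dyadic value of $u$ contributes only a constant to the expected cost of a sample.

Theorem~\ref{thm:lower} shows that these contributions cannot be merged. We build a random tree that resembles an obstruction at every scale, and we prove that each query is useful for essentially one scale.

Section~\ref{sec:estimation} then turns the tester into a constant-factor estimator of quantities such as the feedback vertex number. Finally, Section~\ref{sec:forests} gives a short, explicit tester for cycle-freeness. It can be read on its own and contains the simplest form of the main argument.

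\section{Related work}
\label{sec:related}

The bounded-degree model and its first testers are due to \citet{GoldreichR02}; see \citet[Chapter~9]{Goldreich17} for an overview. Two-sided error is essential for the classes in \eqref{eq:rate}. A one-sided tester needs $\Omega(\sqrt n)$ queries on $n$-vertex graphs for cycle-freeness~\citep{GoldreichR02}, and more generally when the forbidden minor contains a cycle~\citep{CzumajGRSSS14}.

\paragraph{From hyperfiniteness to polynomial testers.}
The tester of \citet{BenjaminiSS10} is triply exponential in a power of $1/\epsilon$. \citet{HassidimKNO09} reduced this to a single exponential by introducing partition oracles, which give local access to a decomposition into small pieces. \citet{LeviR15} obtained a quasi-polynomial oracle. Polynomial oracles were constructed by \citet{EdelmanHNO11} for bounded treewidth and by \citet{KumarSS21} for all proper minor-closed classes. The closest work to ours is that of \citet{EdelmanHNO11}, who also search for small connected sets with a boundary of constant size. We use such sets as certificates and never assemble them into a partition. Section~\ref{sec:comparison} compares the bounds.

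Other lines of work study different questions. \citet{AdlerH18} test logically defined properties under the promise that the input has bounded treewidth. Here, detecting that the treewidth is large is part of the task. \citet{ChangL26} classify minor-closed properties by the number of rounds needed to test them in a distributed network.

\paragraph{Unknown scales.}
Spreading a budget over geometrically spaced scales is a classical device. It appears in restart strategies, together with a logarithmic lower bound~\citep{LubySZ93}, and in property testing as Levin's work investment strategy~\citep{BermanRY14,Goldreich17}. The rate \eqref{eq:rate} is also the worst-case complexity of testing a regular language~\citep{BathieS21}. Our lower bound follows the usual plan of choosing the scale at random. The additional difficulty in graphs is that an obstruction must have no feature that reveals its scale cheaply.

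\paragraph{Structural and algorithmic tools.}
Our analysis uses protrusion decompositions and finite integer index, which come from reduction algorithms and kernelization~\citep{BodlaenderF01,BodlaenderFLPST16,FominLMS12}. Our exploration procedure is a local version of the branching algorithm for important separators~\citep{Marx06,ChenLL09}. Finding one small cut near a vertex by augmenting paths is due to \citet{ChechikHILP17}, and \citet{ForsterNSYY20} end those paths at random locations. We need to cover a specified, unknown set rather than find an arbitrary cut. Local simulation of a process that follows an ordering is a theme of \citet{NguyenO08}, and the alternating searches in Section~\ref{sec:forests} are those of \citet{EvenS81}.

\section{Setting}
\label{sec:setting}

Fix a degree bound $d$. The input is a simple graph $G$ on $[n]:=\{1,\ldots,n\}$ with maximum degree at most $d$. A \emph{query} $(v,i)\in[n]\times[d]$ returns the $i$th neighbor of $v$, or $\bot$ if there is none. To \emph{probe} a vertex is to make all $d$ of its queries. For a vertex set $S$, write $N(S)$ for its neighbors outside $S$ and $\partial S$ for the edges with exactly one end in $S$. We call $S$ connected if $G[S]$ is connected.

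The graph is \emph{$\epsilon$-far} from a class $\cP$ if more than $\epsilon dn$ edges must be added or removed to obtain a member of $\cP$. An \emph{$\epsilon$-tester} accepts every input in $\cP$, and rejects every $\epsilon$-far input, with probability at least $2/3$. Let $q_{\cP}(\epsilon)$ be the least number of queries that suffices for an $\epsilon$-tester for every $n$. Unless stated otherwise, constants may depend on $\cP$ and $d$, but not on $n$ or $\epsilon$.

\paragraph{Minors and finite index.}
We use two theorems on minor-closed classes. Every such class is defined by finitely many forbidden minors~\citep{RobertsonS04}. If it excludes a planar graph, then its members have bounded treewidth~\citep{RobertsonS86}.

A \emph{$b$-boundaried graph} has $b$ distinct vertices labeled $1,\ldots,b$. For two such graphs $A$ and $C$, where $A$ has no edge between labeled vertices, form $A\oplus C$ by identifying the vertices with equal labels. Call $C$ and $C'$ \emph{equivalent} if, for every such $A$,
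\[
A\oplus C\in\cP\iff A\oplus C'\in\cP\,.
\]
The class $\cP$ has \emph{finite index} if there are finitely many equivalence classes for each $b$. Every class definable in monadic second-order logic has finite index~\citep{Courcelle90}. Containing a fixed minor is definable in this logic, so minor-closed classes have finite index.

\paragraph{Critical vertices.}
Let $\cP$ be hereditary, that is, closed under vertex deletion. Define the \emph{deletion number}
\[
\tau(G):=\min\{|D|:D\subseteq V(G),\ G-D\in\cP\}\,.
\]
Write $G_v$ for the subgraph induced by $\{1,\ldots,v\}$. Each difference $\tau(G_v)-\tau(G_{v-1})$ is $0$ or $1$, and we call $v$ \emph{critical} when it is $1$. The differences telescope, so
\begin{equation}
\label{eq:telescope}
\tau(G)=\#\{v\in[n]:v\text{ is critical}\}\,.
\end{equation}
A set $X\ni v$ \emph{certifies} $v$ if $v$ is not critical in any graph on $[n]$ in which every vertex of $X$ has the same neighbors as in $G$. After probing $X$, an algorithm can decide whether $X$ certifies $v$ without further queries. A critical vertex is never certified, and a superset of a certifying set is certifying.

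\section{Main results}
\label{sec:main}

We first state the upper bound and compare it with earlier testers, and then state the matching lower bound. The complete proofs are in Appendix~\ref{app:main}.

\subsection{A tester with almost linear cost}

The argument uses four features of the class.

\begin{definition}[Tame class]
\label{def:tame}
A class $\cP$ that contains the one-vertex graph is \emph{tame} if
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=2pt]
\item it is hereditary;
\item it is closed under disjoint unions;
\item its members of maximum degree at most $d$ have treewidth at most some constant $k$;
\item it has finite index.
\end{enumerate}
\end{definition}

Forests, outerplanar graphs, and graphs of treewidth at most $k$ are tame. So are some classes that are not minor-closed, such as chordal graphs and bipartite outerplanar graphs.

\begin{theorem}
\label{thm:upper}
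Let $\cP$ be tame. There are constants $C$ and $\eta\in(0,1)$ such that, for every $\epsilon\in(0,1]$, Algorithm~\ref{alg:tester} makes at most $C\epsilon^{-1}\ln(2/\epsilon)$ queries and has the following guarantees on every graph of maximum degree at most $d$.
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=2pt]
\item If $\tau(G)\leq\eta\epsilon n$, it accepts with probability at least $2/3$.
\item If $\tau(G)\geq\epsilon n$, it rejects with probability at least $2/3$.
\end{enumerate}
In particular, it is an $\epsilon$-tester for $\cP$.
\end{theorem}

\begin{algorithm}[t]
\caption{Tester for a tame class}
\label{alg:tester}
\begin{algorithmic}[1]
\REQUIRE $\epsilon\in(0,1]$; constants $c,K$ from Lemma~\ref{lem:witness}; procedure $\Explore$ and constant $g$ from Lemma~\ref{lem:explore}
\STATE $m:=\lceil2/\epsilon\rceil$; $J:=\lceil\log_2(72K/\epsilon)\rceil$
\STATE Throughout, stop and reject if more than $192Kgm(J+1)$ probes would be made
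\FOR{each of $m$ independent trials}
\STATE Choose $v\in[n]$ uniformly
\FOR{$j:=0,\ldots,J$}
\STATE Run $\Explore(v,2^{j+2})$ with fresh randomness
\STATE If the vertices probed in this trial certify $v$, the trial passes and ends
\ENDFOR
\ENDFOR
\STATE Accept if every trial passed, and reject otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof sketch]
If $\tau(G)\geq\epsilon n$, then \eqref{eq:telescope} shows that some trial is likely to start at a critical vertex. That trial cannot pass.

Now let $G\in\cP$ and fix a scale $u$. Removing $O(n/u)$ vertices leaves connected pieces of size at most $u$, each with a boundary of constant size (Lemma~\ref{lem:pieces}). For each possible exterior of a piece, record the number of deletions needed inside the piece. By finite index, this table has constant size. Its entries are bounded, and they can only increase as vertices are inserted. Hence, the table changes a bounded number of times, and the piece certifies every vertex whose insertion leaves the table unchanged (Lemma~\ref{lem:profile}). Only $O(n/u)$ vertices remain uncertified.

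The tester does not know the piece containing $v$. It declares each vertex a sink with probability $1/u$ and enumerates the small cuts between $v$ and the sinks. This meets a bounded number of sinks, so it takes $O(u)$ probes in expectation. It covers the piece whenever the piece contains no sink (Lemma~\ref{lem:explore}). Round $j$ therefore costs $O(2^j)$ and is reached with probability $O(2^{-j})$. Summing over the rounds gives $O(\ln(2/\epsilon))$ probes per trial.
\end{proof}

For minor-closed classes, closure under disjoint unions can be dropped.

\begin{corollary}
\label{cor:minor}
If a minor-closed class $\cP$ excludes a planar graph, then $q_{\cP}(\epsilon)=O(\epsilon^{-1}\ln(2/\epsilon))$.
\end{corollary}

\subsection{Comparison with earlier query bounds}
\label{sec:comparison}

All comparisons are at fixed $d$. For cycle-freeness, the bound of \citet{GoldreichR02} is $O(\epsilon^{-3})$. The number of edges that must be removed equals the number of edges, minus $n$, plus the number of components. Hence, the component estimator of \citet{ChazelleRT05} improves this to $\widetilde O(\epsilon^{-2})$. Estimating these terms separately cannot go below $\epsilon^{-2}$. In contrast, \eqref{eq:telescope} counts events that are absent in graphs of the class, so there is no cancellation to resolve.

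For outerplanarity, \citet{YoshidaI15} use $\widetilde O(\epsilon^{-13})$ queries. For treewidth $k$, each call to the oracle of \citet{EdelmanHNO11} uses $O(s^{4k+7})$ queries, where $s=\widetilde O(\epsilon^{-3})$. The tester of \citet{KumarSS19} applies to every minor-closed class, with an exponent that its authors estimate to be above $100$.

A faster partition oracle would not by itself give Theorem~\ref{thm:upper}. On a path, cutting $O(\epsilon n)$ edges leaves most vertices in pieces of size $\Omega(1/\epsilon)$. The usual reduction reads $\Omega(1/\epsilon)$ sampled pieces, for a total of $\Omega(\epsilon^{-2})$ queries. Algorithm~\ref{alg:tester} abandons most of its samples at a much smaller scale.

\subsection{The logarithm is necessary}

The next theorem applies to all adaptive testers with two-sided error.

\begin{theorem}
\label{thm:lower}
Let $d\geq3$, and let $\cP$ be a minor-closed class that contains all forests but not all graphs. There are $c_0,\epsilon_0>0$ such that, for every $0<\epsilon\leq\epsilon_0$ and all sufficiently large $n$, every $\epsilon$-tester for $\cP$ makes at least $c_0\epsilon^{-1}\ln(1/\epsilon)$ queries.
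\end{theorem}

\begin{proof}[Proof sketch]
We build a random tree in levels. A block of level $j+1$ consists of ten blocks of level $j$, joined by edges at random locations. An obstruction of level $j$ instead joins blocks of level $j$ according to a cubic graph outside $\cP$. A far instance contains order $\epsilon n$ obstructions at one of $L=\Theta(\ln(1/\epsilon))$ levels. A random vertex lies in one of them with probability of order $\epsilon10^j$.

Until two edges between its blocks are found, an obstruction looks like a configuration that has constant probability in the tree (Lemma~\ref{lem:agreement}). Once the first such edge is known, a query finds a second one with probability $O(10^{-j})$. We charge each query to the highest level seen so far from its starting vertex (Lemma~\ref{lem:charging}). With $q$ queries, an average level receives $q/L$ of them, and its obstructions are detected with probability $O(\epsilon q/L)$.
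\end{proof}

Combining the two bounds gives the characterization.

\begin{corollary}
\label{cor:main}
Let $d\geq3$, and let $\cP$ be a minor-closed class that contains all forests and excludes a planar graph. Then, as $\epsilon\downarrow0$,
\[
q_{\cP}(\epsilon)=\Theta\!\left(\frac1\epsilon\ln\frac1\epsilon\right).
\]
This holds, in particular, for forests, pseudoforests, cacti, outerplanar graphs, series-parallel graphs, and graphs of treewidth at most $k$ for each fixed $k\geq1$.
\end{corollary}

The assumption on forests cannot simply be removed. The graphs of maximum degree at most two form a minor-closed class that is testable with $O(1/\epsilon)$ queries.

\section{Estimating deletion numbers by repeating the test}
\label{sec:estimation}

Theorem~\ref{thm:upper} also accepts graphs that are merely close to the class. Running it at several distances therefore estimates $\tau(G)$ at no extra cost in order. The proof is in Appendix~\ref{app:estimation}.

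\begin{corollary}
\label{cor:estimate}
Let $\cP$ be tame, and let $\eta$ be as in Theorem~\ref{thm:upper}. With $O(\epsilon^{-1}\ln(2/\epsilon))$ queries, one can compute $\widehat\tau$ such that, with probability at least $2/3$,
\[
\eta\,\widehat\tau\leq\tau(G)\leq\max\{2\widehat\tau,\epsilon n\}\,.
\]
\end{corollary}

For forests, $\tau(G)$ is the feedback vertex number. For graphs of treewidth at most $k$, it is the size of a smallest treewidth-$k$ modulator. Thus, both can be approximated within a constant factor whenever they exceed $\epsilon n$.

\section{An explicit tester for cycle-freeness}
\label{sec:forests}

The constant in Theorem~\ref{thm:upper} depends on the index of the class and can be very large. For forests, inserting edges instead of vertices gives a simple algorithm with small constants.

Order the edges lexicographically, and let $G_{<e}$ be the graph on $[n]$ formed by the edges before $e$. Set
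\[
t:=\left\lceil\frac{36}{\epsilon d}\right\rceil,\qquad m:=\left\lceil\frac1\epsilon\right\rceil.
\]
A trial makes a uniformly random query, and passes if the answer is $\bot$. Otherwise, it has found an edge $e$. It then runs a breadth-first search in $G_{<e}$ from each end of $e$, probing one vertex per search in each step. It stops after $t$ steps, or as soon as one search has probed its entire component. The trial passes if such a component was found and contains only one end of $e$. The tester accepts if $m$ independent trials all pass within a total of $6m(5+4\ln t)$ queries, and rejects otherwise.

\begin{proposition}
\label{prop:forest}
For every $d\geq1$ and $\epsilon\in(0,1]$, this is an $\epsilon$-tester for cycle-freeness. It makes at most $12\epsilon^{-1}(5+4\ln\lceil36/(\epsilon d)\rceil)$ queries.
\end{proposition}
\begin{proof}
Call $e$ closing if its ends are connected in $G_{<e}$. Removing the closing edges leaves a forest, so an $\epsilon$-far graph has more than $\epsilon dn$ of them. Each is returned by two queries, and a trial that starts with one cannot pass. Hence, an $\epsilon$-far graph is accepted with probability at most $(1-2\epsilon)^m\leq e^{-2}$.

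Now let $G$ be a forest. We claim that, for every $s\geq1$, at most $n/s$ edges $e$ join two components of $G_{<e}$ that both have at least $s$ vertices. This is clear for $s=1$. For $s\geq2$, insert the edges in order and count the components with at least $s$ vertices. The count starts at zero and increases only when two smaller components merge into one of size at least $s$. The sets created in this way are disjoint, so there are at most $n/s$ increases. Each edge in the claim decreases the count, which proves the claim.

Consequently, a trial executes step $s$ with probability at most $2/(ds)$, and it fails with probability at most $2/(dt)\leq\epsilon/18$. Its expected number of queries is at most
\[
1+\sum_{s=1}^t2d\cdot\frac{2}{ds}\leq5+4\ln t\,.
\]
Since $m\leq2/\epsilon$, some trial fails with probability at most $1/9$. By Markov's inequality, the budget is exceeded with probability at most $1/6$. The sum of these probabilities is below $1/3$.
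\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have determined, up to constant factors, the query complexity of testing every minor-closed class that contains the forests and has bounded treewidth. The same rate $\epsilon^{-1}\ln(1/\epsilon)$ holds for all of them. Both bounds come from an accounting by scales: each scale costs order $1/\epsilon$, and work at one scale does not help at the others.

Our upper bound relies on pieces whose boundary has constant size. It therefore does not apply to classes that contain all planar graphs, and we do not determine their complexity. It would also be useful to find the best dependence on the treewidth, and to obtain practical running times beyond the case of forests.

\appendix

\section{Proofs of Section~\ref{sec:main}}
\label{app:main}

We begin with the lemmas needed for the upper bound. Until the end of Section~\ref{app:upper}, the class $\cP$ is tame, $k$ is its treewidth bound, and
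\[
b:=2(k+1),\qquad c:=bd\,.
\]
The first lemma is a standard protrusion decomposition, built by closing a set of nodes under lowest common ancestors as in \citet{FominLMS12}.

\begin{lemma}
\label{lem:pieces}
For every input $G$ and integer $u\geq1$, there is a set $Z\subseteq[n]$ with
\[
|Z|\leq(bd+1)\left(\frac nu+\tau(G)\right)
\]
such that the vertex set $S$ of every component of $G-Z$ satisfies $|S|\leq u$, $|N(S)|\leq b$, and $G[S]\in\cP$.
\end{lemma}
\begin{proof}
Choose $D$ with $|D|=\tau(G)$ and $G-D\in\cP$. Take a rooted tree decomposition of $G-D$ of width at most $k$, with tree $T$. Assign each vertex of $G-D$ to the highest node whose bag contains it.

While the remaining tree carries more than $u$ assigned vertices, choose a lowest node whose remaining subtree carries more than $u$. Put this node in a set $M_0$ and discard its subtree. Then, $|M_0|\leq n/u$, and every component of $T-M_0$ carries at most $u$ vertices. Let $M_1$ consist of the nodes to which the vertices of $N(D)$ are assigned, so $|M_1|\leq d|D|$.

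Let $M$ be the closure of $M_0\cup M_1$ under lowest common ancestors. This at most doubles the size. Each component of $T-M$ has at most one neighbor above it. It also has at most one neighbor below it, since otherwise it would contain the lowest common ancestor of two nodes of $M$. Define $Z$ as the union of $D$ and the bags of $M$. Then,
\[
|Z|\leq|D|+b\left(\frac nu+d|D|\right),
\]
which gives the stated bound.

Let $S$ be a component of $G-Z$. No vertex of $S$ appears in a bag of $M$, and $S$ is connected. Hence, all bags meeting $S$ lie in one component $T'$ of $T-M$, and $|S|\leq u$. Since $N(D)\subseteq Z$, the set $S$ has no neighbor in $D$. Thus, each vertex of $N(S)$ appears both in a bag of $T'$ and in a bag of $M$. It must then appear in the bag of one of the at most two neighbors of $T'$, so $|N(S)|\leq b$. Finally, $G[S]\in\cP$ by heredity.
\end{proof}

The next lemma is the main step. It shows that a piece certifies all but a bounded number of its own vertices, however large the piece is.

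\begin{lemma}
\label{lem:profile}
There is a constant $\kappa$ with the following property. If $G[S]\in\cP$ and $|N(S)|\leq b$, then $S$ certifies all but at most $\kappa|\partial S|$ of its vertices.
\end{lemma}
\begin{proof}
Call a graph $C\in\cP$ an \emph{exterior} if its vertex set is disjoint from $S$. For $R\subseteq S$, let $C+R$ be obtained from $C$ by adding the vertices of $R$, together with the edges of $G$ that have one end in $R$ and the other in $R\cup V(C)$.

Set $W:=V(C)\cap N(S)$, and view $C$ as a boundaried graph by labeling $W$ in increasing order. The \emph{type} of $C$ is the pair formed by $W$ and the equivalence class of $C$. By finite index, the number of types is at most a constant $\kappa$ that depends only on $\cP$ and $b$. We have $C+R=A\oplus C$, where $A$ is $G[R\cup W]$ without the edges inside $W$. Hence, whether $C+R\in\cP$ depends only on $R$ and the type of $C$.

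For $0\leq v\leq n$, write $S_v:=S\cap\{1,\ldots,v\}$ and define
\[
f_v(C):=\min\{|D|:D\subseteq S_v,\ C+(S_v\setminus D)\in\cP\}\,.
\]
This number depends on $C$ only through its type. By heredity, it is nondecreasing in $v$. It is also at most $|\partial S|$. Indeed, deleting the vertices of $S_v$ that have a neighbor outside $S$ leaves the disjoint union of $C$ and an induced subgraph of $G[S]$, and this union belongs to $\cP$. Therefore, the functions $f_v$ and $f_{v-1}$ differ for at most $\kappa|\partial S|$ values of $v$.

Suppose that $v\in S$ and $f_v=f_{v-1}$. Let $G'$ be any graph on $[n]$ in which the vertices of $S$ have the same neighbors as in $G$. Put $U:=\{1,\ldots,v\}\setminus S$. Since $v\in S$, this is the part outside $S$ of both $G'_{v-1}$ and $G'_v$. Splitting a deletion set into its parts outside and inside $S$ gives, for $w\in\{v-1,v\}$,
\[
\tau(G'_w)=\min\left\{|D'|+f_w(G'[U\setminus D']):D'\subseteq U,\ G'[U\setminus D']\in\cP\right\}.
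\]
The restriction to $G'[U\setminus D']\in\cP$ loses nothing, by heredity. The right side is the same for both values of $w$, so $v$ is not critical in $G'$. Thus, $S$ certifies $v$.
\end{proof}

Call $S$ a \emph{$u$-witness} for $v$ if $S$ is connected, $|S|\leq u$, $|\partial S|\leq c$, and $S$ certifies $v$.

\begin{lemma}
\label{lem:witness}
There is a constant $K\geq1$ such that, for every input $G$ and integer $u\geq1$, at most $K(n/u+\tau(G))$ vertices have no $u$-witness.
\end{lemma}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:pieces}. Each component $S$ of $G-Z$ has $|\partial S|\leq bd=c$, and the sum of $|\partial S|$ over the components is at most $d|Z|$. By Lemma~\ref{lem:profile}, at most $(1+\kappa d)|Z|$ vertices have no $u$-witness. Take $K:=(1+\kappa d)(bd+1)$.
\end{proof}

\subsection{Covering an unknown set with a small boundary}

The following lemma holds for every graph. Its branching rule is the one used for important separators~\citep{Marx06,ChenLL09}. Random sinks allow us to carry it out locally.

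\begin{lemma}
\label{lem:explore}
Let $g:=1+(2c+1)2^{2c+1}$. There is a randomized procedure $\Explore(v,u)$, defined for $v\in[n]$ and $u\geq1$, that probes at most $gu$ vertices in expectation. For every connected set $S\ni v$ with $|\partial S|\leq c$, it probes all of $S$ with probability at least $1-|S|/u$.
\end{lemma}
\begin{proof}
Declare each vertex a \emph{sink} independently with probability $1/u$. To \emph{visit} a vertex for the first time is to probe it and reveal whether it is a sink. Later visits use the stored answers. The procedure visits $v$ and stops if $v$ is a sink. Otherwise, it calls $\Cover(\{v\},\varnothing,c)$, which we now define.

\paragraph{The recursion.}
In a call $\Cover(A,F,r)$, the set $F$ consists of deleted edges, and connectivity and boundaries refer to $G-F$. The set $A$ is nonempty, connected, already visited, and free of sinks.

We use integral flows from $A$ to the sinks with unit edge capacities. Such a flow is an antisymmetric function $\phi(x,y)\in\{-1,0,1\}$ on ordered pairs of adjacent vertices, conserved outside $A$ and the sinks. An arc $(x,y)$ is \emph{residual} if $\phi(x,y)<1$. If the flow has value $\lambda$, then every sink-free set $S\supseteq A$ satisfies
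\begin{equation}
\label{eq:residual}
\rho(S):=\sum_{xy\in\partial S,\ x\in S}(1-\phi(x,y))=|\partial S|-\lambda\,.
\end{equation}
A \emph{search} follows residual arcs and visits the vertices it reaches one at a time. It \emph{succeeds}, and stops, as soon as it reaches a sink. The call has three steps.

\begin{enumerate}[itemsep=2pt]
\item Start with the zero flow. Repeatedly search from $A$ and augment along the path found. If the value reaches $r+1$, return. Otherwise, some search fails. Let $\lambda\leq r$ be the final value, and let $R\supseteq A$ be the set reached by the failed search.
\item While there is an unmarked edge $xy\in\partial R$ with $x\in R$, search from $y$. If the search succeeds, mark $xy$. If it fails, add all the vertices it reached to $R$.
\item If $\lambda=0$, return. Otherwise, choose $xy\in\partial R$ with $x\in R$. Call $\Cover(R,F\cup\{xy\},r-1)$. If $y$ is not a sink, also call $\Cover(R\cup\{y\},F,r)$.
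\end{enumerate}

Throughout step~2, the set $R$ is connected, visited, and sink-free, and no residual arc leaves it. Hence, $\rho(R)=0$ and $|\partial R|=\lambda$. The outer end of a marked edge has a residual path to a sink, so it is never added to $R$. Marked edges therefore remain in $\partial R$, and at most $\lambda$ searches succeed in step~2.

\paragraph{The number of probes.}
Associate with each call the minimum $\lambda^\star$ of $|\partial S|$ over sink-free sets $S\supseteq A$. For a call that passes step~1, equation \eqref{eq:residual} gives $\lambda^\star=\lambda$. In its first recursive call, the minimum is at least $\lambda-1$, since only one edge is deleted. In its second recursive call, the minimum is at least $\lambda+1$. Indeed, the residual path from $y$ to a sink leaves every sink-free set $S\supseteq R\cup\{y\}$, so $\rho(S)\geq1$.

Thus, $2r-\lambda^\star$ decreases by at least one in each recursive call. It starts at no more than $2c$, and it is at least one in any call that recurses. There are therefore fewer than $2^{2c+1}$ calls. Each call has at most $2c+1$ successful searches. A successful search visits one sink and a failed search visits none, so at most $g$ sinks are visited in total.

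Given the past, each newly visited vertex is a sink with probability $1/u$. Hence, the expected number of visited vertices is $u$ times the expected number of visited sinks, which is at most $gu$.

\paragraph{Coverage.}
A \emph{target} of a call is a connected, sink-free set $S\supseteq A$ with $|\partial S|\leq r$. We show by induction on the recursion that every target is visited completely.

Let $S$ be a target. By \eqref{eq:residual}, the flow value never exceeds $r$, so the call passes step~1. Let $S':=S\cup R$, with $R$ as at the end of step~2. This set is connected and sink-free. Also, $\rho(S')\leq\rho(S)+\rho(R)=\rho(S)$, so $S'$ is a target. If $\lambda=0$, then $R$ is a component of $G-F$, and $S\subseteq R$ has been visited. Otherwise, consider the edge $xy$ of step~3. If $y\notin S'$, then $xy\in\partial S'$, and $S'$ is a target of the first recursive call. If $y\in S'$, then $S'$ is a target of the second. In both cases, $S'$ is visited.

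The set in the statement is a target of the initial call unless it contains a sink. This has probability at most $|S|/u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

\begin{proof}
The budget in Algorithm~\ref{alg:tester} gives the query bound. In the analysis, we let all trials run to completion and account separately for exceeding the budget.

\emph{Rejection.} Suppose that $\tau(G)\geq\epsilon n$. By \eqref{eq:telescope}, the probability that no trial starts at a critical vertex is at most $(1-\epsilon)^m\leq e^{-2}<1/3$. A trial that starts at a critical vertex never passes.

\emph{Acceptance.} Set $\eta:=1/(144K)$, and suppose that $\theta:=\tau(G)/n\leq\eta\epsilon$. The choice of $J$ gives $\theta\leq2^{-J}$. For the uniform vertex $v$ of a trial, let $I$ be the least integer $i\geq0$ for which $v$ has a $2^i$-witness, or $\infty$ if there is none. Lemma~\ref{lem:witness} gives
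\[
\Pr\{I\geq i\}\leq K(2^{1-i}+\theta)\qquad(i\geq0),
\]
where the case $i=0$ is trivial. Given $v$, each round $j\geq I$ probes a fixed $2^I$-witness with probability at least $1-2^I/2^{j+2}\geq3/4$, by Lemma~\ref{lem:explore}. The rounds use independent randomness.

Let $\pi_j$ be the probability that the trial has not passed by the end of round $j$, with $\pi_{-1}:=1$. For $-1\leq j\leq J$, splitting according to the value of $\min\{I,j+1\}$ gives
\[
\pi_j\leq\sum_{i=0}^{j+1}\Pr\{I\geq i\}\,4^{-(j+1-i)}
\leq2K(2^{-j}+\theta)\leq4K2^{-j}\,.
\]
Since $m\leq3/\epsilon$, some trial fails with probability at most $12K2^{-J}/\epsilon\leq1/6$. The expected number of probes in one trial is at most
\[
\sum_{j=0}^J\pi_{j-1}\,g\,2^{j+2}\leq32Kg(J+1)\,.
\]
By Markov's inequality, the $m$ trials exceed the budget with probability at most $1/6$. Thus, the algorithm accepts with probability at least $2/3$.

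\emph{Testing.} If $G\in\cP$, then $\tau(G)=0$. For any $G$, removing the at most $d\tau(G)$ edges that meet an optimal deletion set leaves a member of $\cP$ together with isolated vertices. This graph is in $\cP$. Hence, an $\epsilon$-far graph has $\tau(G)>\epsilon n$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:minor}}

To handle disconnected forbidden minors, we use a standard argument of Erd\H{o}s--P\'osa type~\citep{RobertsonS86}.

\begin{lemma}
\label{lem:packing}
Let $H$ have connected components $H^1,\ldots,H^r$. If $G$ has treewidth at most $k$ and no $H$ minor, then there are an index $j$ and a set $D$ of at most $(k+1)(r-1)$ vertices such that $G-D$ has no $H^j$ minor.
\end{lemma}
\begin{proof}
We use induction on $r$. The claim is immediate if $r=1$, or if $G$ contains no $H^i$ as a minor. Otherwise, take a rooted tree decomposition of width at most $k$, and let $V_x$ be the union of the bags in the subtree rooted at $x$. Choose a lowest node $x$ such that $G[V_x]$ contains some $H^i$ as a minor.

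The graph $G-V_x$ does not contain the union of the other components of $H$ as a minor. By induction, there are $j$ and a set $D'$ of size at most $(k+1)(r-2)$ such that $G-V_x-D'$ has no $H^j$ minor. Let $D$ be the union of $D'$ and the bag of $x$. Each component of $G-D$ lies in $G-V_x-D'$, or in $G[V_y]$ for a child $y$ of $x$. None of these graphs has an $H^j$ minor. Since $H^j$ is connected, neither does $G-D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
We may assume that $\cP$ is nonempty. Let $k$ bound its treewidth, and let $H_1,\ldots,H_s$ be its forbidden minors. For each choice $\sigma$ of one connected component from every $H_i$, let $\cP_\sigma$ be the class that excludes the chosen components as minors. Then, $\cP_\sigma\subseteq\cP$. Call $\sigma$ proper if no chosen component is a single vertex. In that case, $\cP_\sigma$ is tame.

Apply Lemma~\ref{lem:packing} to each $H_i$. This gives a constant $t_0$ such that, from every $G\in\cP$, we can delete at most $t_0$ vertices to obtain a member of some $\cP_\sigma$. If $n>t_0$, the remaining graph has a vertex, so this $\sigma$ is proper.

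Let $\eta\in(0,1)$ be small enough for Theorem~\ref{thm:upper} to hold for every proper $\sigma$. If $n\leq t_0/(\eta\epsilon)$, read the whole graph with $O(1/\epsilon)$ queries. Otherwise, run Algorithm~\ref{alg:tester} for each proper $\sigma$. Use a constant number of repetitions and a majority vote, so that the error probabilities sum to at most $1/3$. Accept if at least one of these tests accepts.

A graph in $\cP$ has deletion number at most $t_0\leq\eta\epsilon n$ for some proper $\sigma$, and is accepted by that test. A graph that is $\epsilon$-far from $\cP$ is $\epsilon$-far from every $\cP_\sigma$, and is rejected by all the tests.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a connected simple cubic graph $H\notin\cP$, and let $h$ be its number of vertices. Such a graph exists: some complete graph $K_t$ with $t\geq4$ is not in $\cP$, and we can replace each of its vertices by a cycle of length $t-1$. For sufficiently small $\epsilon$, define
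\[
L:=\left\lfloor\tfrac14\log_{10}(1/\epsilon)\right\rfloor,\qquad
s_j:=10^j,\qquad p_j:=2dh\epsilon s_j\,.
\]
For $1\leq j\leq L$, we have $p_j\leq2dh\epsilon^{3/4}<1/2$.

\paragraph{Blocks and obstructions.}
Every vertex has three numbered \emph{slots}, and an edge occupies one slot at each end. Let $T_{10}$ be the tree with a center, three neighbors of the center, and two leaves attached to each neighbor.

A block of level $0$ is a single vertex. The \emph{ports} of a block of level $j$ are the slots that its own edges do not occupy. To form a block of level $j+1$, place independent blocks of level $j$ at the ten nodes of $T_{10}$. Each of them independently chooses a uniformly random tuple of distinct ports, one for each incident edge of $T_{10}$. Join the corresponding ports, and say that these new edges have level $j+1$. A block of level $j$ is a tree with $s_j$ vertices and $3s_j-2(s_j-1)=s_j+2$ ports.

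An \emph{obstruction of level $j$} is formed from blocks of level $j$ in the same way, with $H$ in place of $T_{10}$. Its connecting edges also have level $j+1$. It has $hs_j$ vertices and contains $H$ as a minor.

\paragraph{The instances.}
The yes instance consists of as many independent blocks of level $L+1$ as fit in $n$ vertices. For $1\leq j\leq L$, the $j$th no instance contains $\lfloor2d\epsilon n\rfloor$ independent obstructions of level $j$, followed by as many independent blocks of level $L+1$ as fit. Leftover vertices are isolated, vertex names are assigned uniformly at random, and neighbors are listed in slot order.

The yes instance is a forest. In a no instance, at least one edge must be removed from each obstruction, so the graph is $\epsilon$-far from $\cP$ for large $n$.

\paragraph{Reduction to independent samples.}
We allow the tester to query a slot. It learns either that the slot is empty, or the vertex and slot at the other end. Three such queries simulate an ordinary one. Suppose that the tester makes at most $q$ slot queries, none with an answer it already knows, where
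\begin{equation}
\label{eq:q-small}
q\leq\frac{L}{5040\,dh\epsilon}\,.
\end{equation}

Let $\mu$ be the law of a block of level $L+1$ with a uniform root. Let $\nu_j$ be the law of an obstruction of level $j$ with a uniform root. These laws include the levels of the edges, which the tester does not see.

Fix $\epsilon$ and let $n\to\infty$. The number of queries and the component sizes stay bounded. Whenever the tester names a vertex that it has not seen, that vertex is uniform among the unseen vertices. With probability $1-o(1)$, it lies in an untouched block or obstruction. In the $j$th no instance, it lies in an obstruction with probability $p_j+o(1)$.

Hence, up to an error $o(1)$ in total variation, the tester plays the following game. It receives the roots of $q$ independent \emph{samples} and queries slots of vertices that it has already seen. The samples have law $\mu$ in the game $\Yes$, and law $(1-p_j)\mu+p_j\nu_j$ in the game $\No_j$. Vertex names carry no information and can be generated by the tester. We bound the distinguishing advantage, averaged over $j$, for each deterministic strategy. The same bound then holds for randomized strategies.

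\paragraph{An obstruction resembles a part of the tree.}
Fix $1\leq j\leq L$. In a sample, let $Q_0$ be the block of level $j$ that contains the root. Under $\mu$, define $E_j$ as the event that the following two conditions hold.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item The block $Q_0$ is at the center of its block of level $j+1$. Call its three neighboring blocks $Q_1,Q_2,Q_3$.
\item No edge of level greater than $j+1$ meets $Q_0\cup Q_1\cup Q_2\cup Q_3$.
\end{enumerate}
Write $\mu_j:=\mu(\,\cdot\mid E_j)$. Under $\nu_j$, let $Q_1,Q_2,Q_3$ again be the blocks joined to $Q_0$. They are distinct because $H$ is simple. Say that a sample becomes \emph{$j$-exposed} when the tester reveals a second edge of level $j+1$ in it.

\begin{lemma}
\label{lem:agreement}
We have $\mu(E_j)\geq1/60$. Under both $\mu_j$ and $\nu_j$, the blocks $Q_0,\ldots,Q_3$ are independent blocks of level $j$, and the root is uniform in $Q_0$. Each of these blocks independently uses a uniform triple of ports for edges of level $j+1$, and its other ports are empty. Consequently, $\mu_j$ and $\nu_j$ can be coupled so that every strategy receives the same answers before the query that $j$-exposes the sample.
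\end{lemma}
\begin{proof}
The description under $\nu_j$ is the construction itself. Under $\mu$, condition~(a) has probability $1/10$. Given~(a), the four blocks contain exactly $4(s_j+2)-12\leq4s_j$ ports of their block of level $j+1$. Condition~(b) says that none of these ports is chosen later.

For each $i$ with $j+1\leq i\leq L$, the block of level $i$ containing the root chooses at most three ports. Each choice is uniform among at least $s_i$ remaining ports. Hence,
\[
\mu(E_j)\geq\frac1{10}\prod_{t\geq1}(1-4\cdot10^{-t})^3
\geq\frac1{10}\cdot(0.6)^3\left(1-\frac{12}{90}\right)>\frac1{60}\,.
\]
The conditional probability of~(b) depends on the four blocks only through the number of these ports, which is deterministic. Conditioning on~(b) therefore does not change their law or the law of the root within $Q_0$. This proves the description under $\mu_j$.

Couple the two samples so that they agree on the four blocks, the root, the three edges leaving $Q_0$, and the other two occupied ports of each of $Q_1,Q_2,Q_3$. Before exposure, the tester is confined to $Q_0$ and at most one neighboring block. Its answers agree, and the exposing query is the same in both samples.
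\end{proof}

\paragraph{Each query serves one level.}
Let $W_j$ be the number of samples that satisfy $E_j$ and are $j$-exposed by the end of the game.

\begin{lemma}
\label{lem:charging}
In the game $\Yes$, every strategy with at most $q$ queries satisfies
\[
\sum_{j=1}^Ls_j\,\E[W_j]\leq7q\,.
\]
\end{lemma}
\begin{proof}
Write $W_j=W_j'+W_j''$. Here, $W_j'$ counts the samples that received at least $s_j/2$ queries before the exposing one, and $W_j''$ counts the others. A sample that receives $t$ queries in total contributes at most
\[
\sum_{j:\,s_j\leq2t}s_j\leq\frac{20}{9}\,t
\]
to $\sum_js_jW_j'$. Thus, $\sum_js_jW_j'\leq3q$.

Call a query \emph{$j$-eligible} if three conditions hold just before it is made: its sample satisfies $E_j$, exactly one edge of level $j+1$ has been revealed in that sample, and the sample has received fewer than $s_j/2$ queries. Every sample counted by $W_j''$ is exposed by a $j$-eligible query. At such a query, $j+1$ is the highest level revealed in the sample, by condition~(b). Hence, a query is eligible for at most one value of $j$.

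We claim that a $j$-eligible query exposes its sample with conditional probability at most $4/s_j$. Condition on $E_j$ for this sample, on its blocks $Q_0,\ldots,Q_3$ and root, and on all other samples. Also condition on the past queries and answers, including their locations in these blocks. This information determines whether the next query is $j$-eligible.

If it is, the tester has seen vertices only in $Q_0$ and in one block $Q_i$. In each of these two blocks, the answers show that one port is occupied and that fewer than $s_j/2$ other ports are empty. By Lemma~\ref{lem:agreement}, the other two occupied ports form a uniform pair among the remaining ports, and at least $s_j/2$ ports remain. The next query hits one of the two with probability at most $4/s_j$, as claimed.

Summing over queries bounds $s_j\E[W_j'']$ by four times the expected number of $j$-eligible queries. Summing over $j$ gives $\sum_js_j\E[W_j'']\leq4q$.
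\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Introduce an intermediate game $\Decoy_j$, whose samples have law $(1-p_j)\mu+p_j\mu_j$.

\emph{The decoy game is close to the yes game.} The $\chi^2$ divergence of one sample from $\mu$ is
\[
p_j^2\left(\frac1{\mu(E_j)}-1\right)\leq60p_j^2\,.
\]
Hence, the total variation distance between the complete lists of samples in $\Yes$ and $\Decoy_j$ is at most
\[
\delta:=\frac12\sqrt{\exp(60qp_L^2)-1}\,.
\]
By \eqref{eq:q-small}, $qp_L^2=O(\epsilon^{1/2}\ln(1/\epsilon))$. We take $\epsilon_0$ small enough that $\delta\leq1/24$.

\emph{The decoy game is close to the no game for an average level.} In $\Decoy_j$, mark the samples drawn from the component $\mu_j$. Replace each marked sample by a sample from $\nu_j$, using the coupling of Lemma~\ref{lem:agreement}. This produces the game $\No_j$. The two transcripts agree unless a marked sample becomes $j$-exposed in $\Decoy_j$.

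Given all the samples in $\Decoy_j$, a sample outside $E_j$ is not marked. A sample in $E_j$ is marked with probability
\[
\frac{p_j/\mu(E_j)}{1-p_j+p_j/\mu(E_j)}\leq60p_j\,.
\]
The strategy does not see the marks, so $W_j$ is a function of the samples alone. The transcripts therefore differ with probability at most
\[
\E_{\Decoy_j}\left[\min\{1,60p_jW_j\}\right]\leq\delta+60p_j\,\E_{\Yes}[W_j]\,.
\]

\emph{Averaging over levels.} Let $\Delta_j$ be the total variation distance between the transcripts in $\Yes$ and $\No_j$. The preceding bounds, Lemma~\ref{lem:charging}, and \eqref{eq:q-small} give
\[
\frac1L\sum_{j=1}^L\Delta_j
\leq2\delta+\frac{120\,dh\epsilon}{L}\sum_{j=1}^Ls_j\,\E_{\Yes}[W_j]
\leq\frac1{12}+\frac{840\,dh\epsilon q}{L}\leq\frac14\,.
\]
An $\epsilon$-tester must distinguish the yes instance from each no instance with advantage at least $1/3$. For sufficiently large $n$, this contradicts the bound $1/4+o(1)$. Thus, \eqref{eq:q-small} fails, and the tester makes more than $L/(15120\,dh\epsilon)$ ordinary queries. Since $L=\Theta(\ln(1/\epsilon))$, the theorem follows.
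\end{proof}

Corollary~\ref{cor:main} now follows from Corollary~\ref{cor:minor} and Theorem~\ref{thm:lower}.

\section{Proof of Corollary~\ref{cor:estimate}}
\label{app:estimation}

\begin{proof}
For each integer $i\geq0$ with $\epsilon_i:=2^i\epsilon\leq1$, run Algorithm~\ref{alg:tester} at distance $\epsilon_i$. Take a majority over $O(i+1)$ repetitions, so that the error probability is at most $2^{-i}/6$. The total number of queries is
\[
\sum_iO\!\left((i+1)2^{-i}\epsilon^{-1}\ln(2/\epsilon)\right)=O(\epsilon^{-1}\ln(2/\epsilon))\,.
\]
With probability at least $2/3$, rejection at any $\epsilon_i$ implies $\tau(G)>\eta\epsilon_in$, and acceptance implies $\tau(G)<\epsilon_in$. We work on this event.

If every test accepts, output $\widehat\tau:=0$; then, $\tau(G)<\epsilon n$. Otherwise, output $\widehat\tau:=\epsilon_in$ for the largest $i$ at which the test rejects. This gives $\tau(G)>\eta\widehat\tau$. Moreover, either the test at $2\epsilon_i$ accepted or $2\epsilon_i>1$. In both cases, $\tau(G)<2\widehat\tau$.
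\end{proof}

\end{document}
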